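\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Widim}{\operatorname{Widim}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sig}{\mathcal S}

\begin{document}

\title[A Short Proof of the Dynamical Hurewicz Bound]{A Short Proof of the Hurewicz Bound for Maps into Band-Limited Function Spaces and Cubical Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman and Wang proved that a dynamical system with the marker property and mean dimension $m$ has, for each real $a>m$, an equivariant map into the real signals of bandwidth $a$ that is at most $\lfloor a/(a-m)\rfloor$-to-one. They deduced the same bound for cubical shifts. We give a short, self-contained proof of both theorems. A linear filter records the marker function in a spare frequency band, a one-line recursion tiles the line, and a generic polynomial separates the orbit segments between two full markers. The proof needs no Voronoi diagrams, no complex analysis and no tax functions.
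\end{abstract}

\maketitle

\section{Introduction}

The model for the results of this note is a theorem of Hurewicz from 1933; see \cite[p.~124]{Kur}.

\begin{thm}[Hurewicz]\label{thm:H}
If a compact metrizable space $X$ has dimension $m$ and $D>m$ is an integer, then a generic continuous map $X\to\R^D$ takes no value more than $\lfloor D/(D-m)\rfloor$ times.
\end{thm}

The bound expresses a count of parameters. For real $a>m\ge0$ and an integer $K\ge1$,
\begin{equation}\label{eq:K}
\left\lfloor\frac{a}{a-m}\right\rfloor\le K
\quad\Longleftrightarrow\quad (K+1)m<Ka .
\end{equation}
For $a=D$, the right side says that $K+1$ points have fewer degrees of freedom than the number of equations needed to make their images coincide.

In dynamics the corresponding question concerns mean dimension and equivariant maps into the shift on $([0,1]^D)^{\Z}$. For minimal systems, Levin \cite{Lev} obtained the Hurewicz bound multiplied by $D/(D-m)$, and suggested that this factor is unnecessary. Gutman and Wang \cite{GW} removed it.

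\begin{mainthm}[Gutman--Wang]\label{main1}
Suppose that $(X,T)$ has the marker property and mean dimension $m$. For each integer $D>m$, some continuous equivariant map $X\to([0,1]^D)^{\Z}$ has at most $\lfloor D/(D-m)\rfloor$ points in every fiber. For $D>2m$ this map is an embedding.
\end{mainthm}

The last assertion is the sharp embedding theorem of Gutman--Tsukamoto \cite{GT} and Gutman--Qiao--Tsukamoto \cite{GQT}. Our aim is to give a short proof of Main Theorem~\ref{main1} and of its band-limited version, which we state next.

\subsection{Band-limited signals.}

We use the normalization $\widehat\varphi(\xi)=\int\varphi(t)e^{-2\pi it\xi}\,dt$. The \emph{spectrum} of a bounded continuous function on $\R$ is the support of its distributional Fourier transform. Let $V_a$ consist of the bounded continuous functions $\R\to\R$ with spectrum in $[-a/2,a/2]$. Its closed unit ball $B_1(V_a)$ for the supremum norm carries the topology of locally uniform convergence and the shift $\varphi\mapsto\varphi(\cdot+1)$. We recall the classical sampling theorem; compare \cite[Lemma~2.4]{GT}.

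\begin{lem}[Sampling]\label{lem:sampling}
If $0<a<D$ and $\varphi\in V_a$ vanishes on $D^{-1}\Z$, then $\varphi=0$.
\end{lem}

\begin{proof}
Given $t$, take a Schwartz function $\theta$ with $\theta(t)=1$ and spectrum in $[-\frac{D-a}2,\frac{D-a}2]$. The Fourier transform of $\varphi\theta$ is a continuous function supported in $[-D/2,D/2]$. Its Fourier coefficients on this interval are multiples of the values of $\varphi\theta$ on $D^{-1}\Z$, so they vanish. Hence $\varphi\theta=0$ and $\varphi(t)=0$.
\end{proof}

\begin{mainthm}[Gutman--Wang]\label{main2}
Suppose that $(X,T)$ has the marker property and mean dimension $m$. For each real $a>m$, some continuous equivariant map $X\to B_1(V_a)$ has at most $\lfloor a/(a-m)\rfloor$ points in every fiber.
\end{mainthm}

\begin{proof}[Proof that Main Theorem~\ref{main2} implies Main Theorem~\ref{main1}]
Put $K=\lfloor D/(D-m)\rfloor$. By \eqref{eq:K} there is $a<D$ with $(K+1)m<Ka$, and Main Theorem~\ref{main2} gives a map into $B_1(V_a)$ that is at most $K$-to-one. Compose it with the map sending $\varphi$ to the array $\frac12(1+\varphi(n+j/D))$, $n\in\Z$, $0\le j<D$. The latter map is continuous, equivariant and, by Lemma~\ref{lem:sampling}, injective. If $D>2m$, then $K=1$ and the composition embeds the compact space $X$.
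\end{proof}

\subsection{Relation to earlier work.}

We keep the framework of \cite{GT,GQT,GW}. A Baire argument reduces the theorem to one perturbation, this perturbation is made by interpolation along a tiling of $\R$, and a second frequency band tells us the tiling. Within this framework we replace four steps of \cite{GW}.

\begin{enumerate}
\item \emph{Constructing the tiling.} In \cite{GW} the tiles are sections of planar Voronoi cells, and the density of their boundaries has to be estimated. Here their endpoints solve the recursion \eqref{eq:rec}, and every interval between two full markers is exactly a union of tiles.

\item \emph{Recovering the tiling.} In \cite{GQT,GW} a first tiling is turned into an entire function, whose zeros generate a second tiling. We observe that a linear filter already determines the marker function exactly (Lemma~\ref{lem:recover}). One tiling then suffices, and no zeros have to be located.

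\item \emph{Short tiles.} These have no room for interpolation. In \cite{GT,GQT,GW} a system of tax functions distributes their data among long tiles of limited capacity. We distribute nothing. Each tile uses the data of \emph{all} the tiles between the two surrounding full markers, through the formula \eqref{eq:code}, and parameters are counted once for that whole interval.

\item \emph{General position.} In place of Theorem~\ref{thm:H}, applied to subcomplexes of products of cones, we use one generic polynomial (Lemma~\ref{lem:poly}). To apply it we only count the nonzero numbers in a list.
\end{enumerate}

In particular, we do not need Lemma~5.15 and Proposition~5.16 of \cite{GQT}, whose proofs are invoked in \cite{GW}, and we prove the interpolation statement that we use. We assume only the theorems of Baire, Tietze and Weierstrass and basic facts about Fourier transforms and transcendence degree.

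Several ingredients are borrowed. The interpolation in Lemma~\ref{lem:interp}, by a damped sinc kernel and a Neumann series, follows the method of \cite[Section~4]{GQT}. The weighting of time windows in \eqref{eq:pi} is taken from \cite{GQT,GW}, and the finite-to-one form of the Baire argument from \cite{Lev,GW}. The quantity $n-c_n$ in \eqref{eq:rec} is the level function of Lindenstrauss \cite{Lin}, also used in \cite{Lev}. Filters of the form \eqref{eq:filter} occur in \cite[Section~3.2]{GT}, and Lemma~\ref{lem:recover} is an elementary instance of super-resolution for sparse sequences; see Donoho \cite{Don}. General position through algebraic independence goes back to Roberts \cite{Rob}. Polynomial perturbations were used by Sauer, Yorke and Casdagli \cite{SYC}, and for equivariant embeddings by Gutman and Liu \cite{GL}. Both Shi \cite{Shi} and Gutman--Liu perturb by a function of many translates of a simplex-valued map with few nonzero coordinates.

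There are other proofs of the embedding case $D>2m$ of Main Theorem~\ref{main1}. Levin \cite{Lev} treats minimal systems by means of the mapping torus and Kolmogorov--Ostrand covers. Shi \cite{Shi} uses Meyerovitch's dynamical dimension \cite{Mey}, a matching argument and generic banded matrices. Naryshkin \cite{Nar} and Gutman--Liu \cite{GL} treat actions of amenable groups with the uniform Rokhlin property and comparison. The main theorems of these papers give neither the Hurewicz bound for $D\le 2m$ nor Main Theorem~\ref{main2}. Gutman and Wang also report that a work they cite as [GLLM26] shows the maps in Main Theorem~\ref{main1} to be generic. We have not seen that work. Genericity among all maps into the cubical shift is not part of the two theorems above, and we do not prove it.

Section~\ref{sec:pre} contains definitions and the polynomial lemma. In Section~\ref{sec:main} we reduce Main Theorem~\ref{main2} to a perturbation statement. Section~\ref{sec:tiling} treats the tiling, and Section~\ref{sec:proof} carries out the perturbation.

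\section{Preliminaries}\label{sec:pre}

A dynamical system is a homeomorphism $T$ of a nonempty compact metric space $(X,d)$. We write $|W|$ for the length of an interval, $\#$ for cardinality and $\|\cdot\|$ for the supremum norm. A set is \emph{$L$-separated} if its distinct points are at distance at least $L$.

\subsection{Mean dimension and markers.}

Let $d_N(x,y)=\max_{0\le n<N}d(T^nx,T^ny)$. The number $\Widim_\varepsilon(X,d_N)$ is the least dimension of a finite simplicial complex that receives a continuous map from $X$ whose fibers have $d_N$-diameter less than $\varepsilon$. The mean dimension \cite{Gro,LW} is
\[
m=\mdim(X,T)=\sup_{\varepsilon>0}\ \lim_{N\to\infty}\frac{\Widim_\varepsilon(X,d_N)}{N}.
\]
A point of a $k$-dimensional complex has at most $k+1$ nonzero barycentric coordinates. So if $\mu>m$ and $\varepsilon>0$, then for large $N$ there is a continuous map $\Pi$ from $X$ to a Euclidean space such that
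\begin{equation}\label{eq:Pi}
\begin{gathered}
\text{each $\Pi(x)$ has at most $\mu N$ nonzero coordinates, and their sum is $1$;}\\
\Pi(x)=\Pi(y)\ \Longrightarrow\ d_{N+1}(x,y)<\varepsilon .
\end{gathered}
\end{equation}

The \emph{marker property} asks that for each $L$ some open set $U$ meet every orbit and be disjoint from $T^{-n}U$ for $0<n<L$. We use it through functions.

\begin{defn}
Let $h:X\to[0,1]$ be continuous. An integer $n$ is a \emph{marker} of $x$ if $h(T^nx)>0$, and a \emph{full marker} of $x$ if $h(T^nx)=1$. We call $h$ an \emph{$(L,R)$-marker function} if, for every $x$, the markers are $L$-separated and any $R$ consecutive integers include a full marker.
\end{defn}

Under the marker property, for each $L\ge2$ such a function exists with some $R\in\N$. Indeed, take $U$ as above and let $U_k=\{x:d(x,X\setminus U)>1/k\}$. The open sets $\bigcup_{|n|\le k}T^{-n}U_k$ increase to $X$, so one of them equals $X$. For that $k$, take $h(x)=\min\{1,k\,d(x,X\setminus U)\}$ and $R=2k+1$.

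\subsection{Equivariant signals.}

A \emph{signal} is a continuous function $f:X\times\R\to\R$ with $f(Tx,t)=f(x,t+1)$. It is bounded, since it takes all its values on $X\times[0,1]$. Let $\Sig_b$ be the space of signals with $f(x,\cdot)\in V_b$ for all $x$. Having spectrum in a given closed set is preserved by bounded pointwise limits, so $\Sig_b$ is a Banach space. For the same reason, if $u\in C(X)$ and $\varphi$ is a real Schwartz function, then
\begin{equation}\label{eq:filter}
(u*\varphi)(x,t):=\sum_{n\in\Z}u(T^nx)\,\varphi(t-n)
\end{equation}
is a signal, and the spectrum of each $(u*\varphi)(x,\cdot)$ lies in that of $\varphi$.

\subsection{Approximation by a generic polynomial.}

The next lemma says that a generic polynomial has at most $\tau$ coincidences on a finite set that can be written down with $\tau$ real numbers.

\begin{lem}\label{lem:poly}
Let $Y$ be a compact metric space, $\eta>0$ and $M\in\N$. Let $F:Y\to\R^k$ and $f:Y\to\R$ be continuous, with $|f(y)-f(y')|<\eta$ whenever $F(y)=F(y')$. Then there is a real polynomial $P$ on $\R^k$ such that:
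\begin{enumerate}
\item $|P\circ F-f|<\eta$ on $Y$;
\item if $Z\subset\R^k$ has at most $M$ points, and all their coordinates lie in a field $\mathbb F$ generated over $\Q$ by at most $\tau$ real numbers, then $\#Z-\#P(Z)\le\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness there is $\sigma>0$ such that $|F(y)-F(y')|<\sigma$ implies $|f(y)-f(y')|<\eta$. Cover $F(Y)$ by finitely many open balls of radius $\sigma$ with centers $F(y_j)$, and take a subordinate partition of unity $(\alpha_j)$ on $F(Y)$. The function $\sum_jf(y_j)\alpha_j$ satisfies (1). By the Weierstrass theorem, so does some polynomial. Let $M'\ge M$ bound its degree, and let $\nu$ be the number of monomials of degree at most $M'$. Perturb all $\nu$ coefficients, keeping (1), so that they become algebraically independent over $\Q$. This can be done one coefficient at a time, each time avoiding a countable set. Call the result $P$.

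Let $Z$ be as in (2) and put $q=\#Z-\#P(Z)$. In each level set of $P|_Z$, equate the value of $P$ at one point with its values at the other points. We get $q$ homogeneous linear equations over $\mathbb F$ for the coefficients of $P$. They are independent, because polynomials of degree at most $M$ take arbitrary values on $Z$. Hence $q$ of the coefficients are $\mathbb F$-linear combinations of the other $\nu-q$. So a field generated by at most $\tau+\nu-q$ numbers contains $\nu$ algebraically independent ones, which forces $q\le\tau$.
\end{proof}

\section{Main Proposition}\label{sec:main}

From now on $(X,T)$ has the marker property and finite mean dimension $m$.

\begin{defn}
A signal $f$ is a \emph{$(\delta,K)$-signal} if there are no points $x_0,\dots,x_K$, at mutual distances at least $\delta$, with $f(x_0,\cdot)=\dots=f(x_K,\cdot)$.
\end{defn}

\begin{prop}[Main Proposition]\label{prop:main}
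Let $K\ge1$ be an integer, and let $b<b'$ satisfy $(K+1)m<Kb$. For every $f\in\Sig_b$ and $\delta>0$ there is a $(\delta,K)$-signal $g\in\Sig_{b'}$ with $\|g-f\|<\delta$.
\end{prop}

\begin{proof}[Proof of Main Theorem~\ref{main2}, assuming Proposition~\ref{prop:main}]
Let $K=\lfloor a/(a-m)\rfloor$, so that $(K+1)m<Kb$ for all $b$ close to $a$. Let $\mathcal Z$ be the closure of the increasing union $\bigcup_{b<a}\Sig_b$ in $\Sig_a$, and let $\mathcal U_n$ be the set of $(1/n,K)$-signals in $\mathcal Z$.

The complement of $\mathcal U_n$ is closed. Indeed, if $f_j\to f$ uniformly and each $f_j$ has an offending tuple, then any limit point of these tuples in $X^{K+1}$ is an offending tuple for $f$. Proposition~\ref{prop:main}, applied with $b<b'<a$ and arbitrarily small $\delta\le1/n$, shows that $\mathcal U_n$ is dense. Baire's theorem gives $f\in\bigcap_n\mathcal U_n$. The map $x\mapsto f(x,\cdot)/(1+\|f\|)$ into $B_1(V_a)$ is continuous and equivariant, and no fiber contains $K+1$ distinct points.
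\end{proof}

\section{Tiling and interpolation}\label{sec:tiling}

In this section $h$ is an $(L,R)$-marker function.

\subsection{The tiling of a marker function.}

For $x\in X$ consider the recursion
\begin{equation}\label{eq:rec}
c_n=h(T^nx)\,n+\bigl(1-h(T^nx)\bigr)\,c_{n-1}\qquad(n\in\Z).
\end{equation}

\begin{lem}\label{lem:tiling}
The recursion has a unique solution $c_n(x)$. It is continuous in $x$ and nondecreasing in $n$. The tiles $W_n(x):=[c_{n-1}(x),c_n(x)]$ have the following properties.
\begin{enumerate}
\item $W_n(x)=n+W_0(T^nx)$ and $W_0(x)\subset[-R,0]$.
\item $|W_n(x)|>0$ if and only if $n$ is a marker of $x$.
\item If $s<s'$ are full markers of $x$, then the tiles of the markers in $(s,s']$ have union $[s,s']$ and total length $s'-s$.
\end{enumerate}
\end{lem}

\begin{proof}
At a full marker $s$ the recursion reads $c_s=s$, whatever $c_{s-1}$ is. This gives existence and uniqueness. It also shows that $c_n$ can be computed by starting from the value $0$ at time $n-R$. Thus $c_n$ is a polynomial in the numbers $h(T^kx)$, $n-R<k\le n$, and is continuous. Induction from a full marker gives $c_n\le n$. Now the identity $c_n-c_{n-1}=h(T^nx)(n-c_{n-1})$ yields monotonicity and (2), and (3) follows because $c_s=s$ and $c_{s'}=s'$. For (1), uniqueness gives $c_{n+k}(x)=n+c_k(T^nx)$, and a full marker in $[-R,-1]$ gives $c_{-1}\ge-R$.
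\end{proof}

\subsection{Recovering the markers from a narrow band.}

\begin{lem}\label{lem:recover}
Let $0<b<b'$. There are a real Schwartz function $\chi$ with spectrum in $\{b/2<|\xi|<b'/2\}$ and a number $L_0$, both depending only on $b$ and $b'$, such that for $L\ge L_0$
\[
(h*\chi)(x,\cdot)=(h*\chi)(y,\cdot)\quad\Longrightarrow\quad h(T^nx)=h(T^ny)\ \text{ for all }n\in\Z .
\]
\end{lem}

\begin{proof}
Let $\widehat\chi$ be smooth, even, nonnegative, of integral $1$ and supported in the given set. Then $\chi$ is real, $\chi(0)=1$, and $|\chi(t)|<1$ for $t\ne0$. Since $\chi$ decays rapidly, for all large $L$ we have
\[
\kappa:=\max_{k\in\Z\setminus\{0\}}|\chi(k)|+\sum_{k\in\Z,\ |k|\ge L/2}|\chi(k)|<1 .
\]
Put $z_n=h(T^nx)-h(T^ny)$. The hypothesis at $t=n$ says that $z_n=-\sum_{k\ne n}z_k\chi(n-k)$. Suppose $z_n\ne0$. Then $n$ is a marker of one of the two points, say of $x$. The range $0<|k-n|<L/2$ contains no marker of $x$ and at most one marker of $y$, hence at most one $k$ with $z_k\ne0$. Therefore $|z_n|\le\kappa\|z\|$. Taking the supremum over $n$ gives $z=0$.
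\end{proof}

\subsection{Interpolation inside the tiles.}

\begin{lem}\label{lem:interp}
Let $0<\rho<b$ and $\Gamma=\rho^{-1}\Z\cap[-R,0]$. There are $r,C>0$, depending only on $\rho$ and $b$, with the following property. Every continuous function $v$ on the compact set
\[
Y=\{(x,\gamma)\in X\times\Gamma:\ [\gamma-r,\gamma+r]\subset W_0(x)\}
\]
with $|v|\le\eta$ is the restriction of a signal in $\Sig_b$ of norm at most $C\eta$.
\end{lem}

\begin{proof}
Take a real Schwartz function $\theta\in V_{b-\rho}$ with $\theta(0)=1$, and put $\psi(t)=\theta(t)\frac{\sin\pi\rho t}{\pi\rho t}$. Then $\psi$ is a Schwartz function in $V_b$, with $\psi(0)=1$ and $\psi=0$ on the rest of $\rho^{-1}\Z$. Choose $C$ and $r>1+1/\rho$ so that every $(1/\rho)$-separated set $\Omega\subset\R$ satisfies
\begin{equation}\label{eq:tails}
\sum_{t\in\Omega}|\psi(t)|\le\frac C2,\qquad
\sum_{t\in\Omega,\ |t|\ge r-1}|\psi(t)|\le\frac12 .
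\end{equation}
On $X\times\Gamma$ define the continuous functions
\[
\Delta(x,\gamma)=\min\{\gamma-c_{-1}(x),\,c_0(x)-\gamma\},\qquad
\beta=\min\{1,\max\{0,\Delta-r+1\}\}.
\]
Thus $Y=\{\Delta\ge r\}=\{\beta=1\}$. For $u\in C(X\times\Gamma)$ let
\[
Au(x,t)=\sum_{\gamma\in\Gamma}\sum_{n\in\Z}(\beta u)(T^nx,\gamma)\,\psi(t-n-\gamma).
\]
This is a finite sum of signals of the form \eqref{eq:filter}, so $Au\in\Sig_b$.

Fix $x$, and call $n+\gamma$ a \emph{node} if $\beta(T^nx,\gamma)>0$. This node lies in $W_n(x)$, at distance more than $r-1$ from both ends. So nodes with different $n$ are more than $r-1$ apart, and the nodes are distinct and $(1/\rho)$-separated. By \eqref{eq:tails}, $\|Au\|\le\frac C2\|u\|$.

For $\gamma\in\Gamma$, the terms of $Au(x,\gamma)$ with $n=0$ add up to $(\beta u)(x,\gamma)$. If $\beta(x,\gamma)>0$, then $\gamma$ is a node in $W_0(x)$, and by \eqref{eq:tails} the other terms contribute at most $\frac12\|u\|$ in absolute value. Hence the linear operator
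\[
Eu=\beta\cdot\bigl(Au|_{X\times\Gamma}-\beta u\bigr)
\]
on $C(X\times\Gamma)$ has norm at most $\frac12$, and $\mathrm{Id}+E$ has an inverse of norm at most $2$. On $Y$ we have $Au=u+Eu$. Extend $v$ to $X\times\Gamma$ by Tietze's theorem, keeping $|v|\le\eta$. Then $A(\mathrm{Id}+E)^{-1}v$ is the required signal.
\end{proof}

\section{Proof of the Main Proposition (Proposition~\ref{prop:main})}\label{sec:proof}

The signal $g$ will be a sum $g_1+g_2$. The term $g_2$ is a small multiple of $h*\chi$, so points with the same image have the same tiles. At the interpolation points, $g_1$ is a generic polynomial in a code for the whole orbit segment between two consecutive full markers. If this segment has length $\ell$, then $K+1$ separated points with the same image produce about $Kb\ell$ coincidences of the polynomial. Their codes involve only about $(K+1)m\ell$ numbers, and this contradicts Lemma~\ref{lem:poly}.

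\subsection{Choice of parameters.}

Fix $\mu>m$ and a rational $\rho<b$ with $(K+1)\mu<K\rho$. Take $r,C$ from Lemma~\ref{lem:interp} and $\chi,L_0$ from Lemma~\ref{lem:recover}; none of these depends on a marker function. Put $\eta=\delta/(2C)$. By uniform continuity of $f$ on $X\times[0,1]$ and equivariance, there is $0<\varepsilon<\delta$ such that for all $x,y\in X$ and $t\in\R$
\begin{equation}\label{eq:eps}
d(T^{\lfloor t\rfloor}x,T^{\lfloor t\rfloor}y)<\varepsilon\quad\Longrightarrow\quad|f(x,t)-f(y,t)|<\eta .
\end{equation}
Take $N$ and $\Pi$ as in \eqref{eq:Pi}. Then take an integer $L\ge\max\{2,L_0\}$ with
\begin{equation}\label{eq:L}
\bigl(K\rho-(K+1)\mu\bigr)L>1+2(K+1)\mu N+K(2\rho r+1).
\end{equation}
Last, fix an $(L,R)$-marker function $h$. Let $W_n(x)$, $\Gamma$ and $Y$ be as in Section~\ref{sec:tiling}.

\subsection{Finite-dimensional perturbation.}

We first encode the orbit over one tile. The windows $[j,j+N]$ with $j\in J:=N\Z\cap(-R-N,0)$ cover $[-R,0]$. Define a continuous map
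\begin{equation}\label{eq:pi}
\pi(x)=\Bigl(\,\bigl|W_0(x)\cap[j,j+N]\bigr|\cdot\Pi(T^jx)\Bigr)_{j\in J}.
\end{equation}

\begin{lem}\label{lem:pi}
If $h(x)=0$, then $\pi(x)=0$. If $h(x)>0$, then:
\begin{enumerate}
\item $\pi(x)$ has at most $\mu(|W_0(x)|+2N)$ nonzero coordinates;
\item $\pi(x)=\pi(y)$ implies $d(T^{\lfloor t\rfloor}x,T^{\lfloor t\rfloor}y)<\varepsilon$ for every $t\in W_0(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h(x)=0$, then $W_0(x)$ is a point. Otherwise $W_0(x)$ is covered by the windows that meet it in positive length. There are at most $|W_0(x)|/N+2$ of them, which gives (1). For such a window, the $j$th entry of $\pi(x)$ is nonzero, and dividing it by the sum of its coordinates gives $\Pi(T^jx)$. So $\pi(x)=\pi(y)$ implies $\Pi(T^jx)=\Pi(T^jy)$, and (2) follows from \eqref{eq:Pi}.
\end{proof}

Next we encode all the tiles between two full markers. Let $s<0\le s'$ be the consecutive full markers of $x$ around $0$, and put $I(x)=(s,s']\cap\Z$. This set contains $0$ and has at most $R$ elements, and $I(T^nx)=I(x)-n$ for $n\in I(x)$. Define
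\begin{equation}\label{eq:code}
w_k(x)=\prod_{\min\{0,k\}\le j<\max\{0,k\}}\bigl(1-h(T^jx)\bigr),\qquad
\Xi(x)=\bigl(w_k(x),\ w_k(x)\,\pi(T^kx)\bigr)_{|k|\le R},
\end{equation}
where $w_0=1$. The map $\Xi$ is continuous, and $w_k(x)\ne0$ exactly when $k\in I(x)$. Consequently
\begin{equation}\label{eq:determines}
\Xi(x)\ \text{ determines the set $I(x)$ and the vectors $\pi(T^kx)$, $k\in I(x)$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Consider $F(x,\gamma)=(\Xi(x),\gamma)$ on $Y$. If $(x,\gamma)\in Y$, then $\gamma\in W_0(x)$ and $h(x)>0$. Since $\Xi(x)$ determines $\pi(x)$, Lemma~\ref{lem:pi}(2) and \eqref{eq:eps} show that the values of $f$ at two points in a fiber of $F$ differ by less than $\eta$. Let $P$ be the polynomial given by Lemma~\ref{lem:poly} for $F$ and $f|_Y$, with $M=(K+1)R\,\#\Gamma$. Extend $P\circ F-f|_Y$ by Lemma~\ref{lem:interp} and add the extension to $f$. We obtain $g_1\in\Sig_b$ with $\|g_1-f\|\le\delta/2$ and
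\begin{equation}\label{eq:g1}
g_1(x,\gamma)=P(\Xi(x),\gamma)\qquad\text{for }(x,\gamma)\in Y.
\end{equation}
Let $g_2$ be a positive multiple of $h*\chi$ with $\|g_2\|<\delta/2$. Then $g=g_1+g_2$ lies in $\Sig_{b'}$, and $\|g-f\|<\delta$.

Suppose that $x_0,\dots,x_K$ are at mutual distances at least $\delta$ and that $g(x_i,\cdot)$ does not depend on $i$. The two summands occupy disjoint frequency bands, so neither $g_1(x_i,\cdot)$ nor $g_2(x_i,\cdot)$ depends on $i$. By Lemma~\ref{lem:recover}, the points $x_i$ share the numbers $h_n=h(T^nx_i)$. They therefore share the tiles $W_n$ and the set $I=I(x_i)=(s,s']\cap\Z$. Let $S$ be the set of markers in $I$, and put $p=\#S$ and $\ell=s'-s$. Since $s'\in S$ and $S\cup\{s\}$ is $L$-separated, we have
\begin{equation}\label{eq:ell}
\ell\ge Lp>0 .
\end{equation}
The tiles $W_n$, $n\in S$, cover $[s,s']$ and have total length $\ell$. Set
\begin{align*}
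\Lambda&=\{(n,\gamma)\in S\times\Gamma:\ [n+\gamma-r,\,n+\gamma+r]\subset W_n\},\\
Z&=\{(\Xi(T^nx_i),\gamma):\ (n,\gamma)\in\Lambda,\ 0\le i\le K\}.
\end{align*}
Then $\#Z\le M$. Each $n\in S$ occurs in at least $\rho(|W_n|-2r)-1$ pairs of $\Lambda$, so
\[
\#\Lambda\ge\rho\ell-(2\rho r+1)p .
\]

\emph{The set $Z$ has $(K+1)\#\Lambda$ points.}
Choose $k\in S$ with $0\in W_k$, that is, $-k\in W_0(T^kx_i)$. By Lemma~\ref{lem:pi}(2), an equality $\pi(T^kx_i)=\pi(T^kx_{i'})$ implies $d(x_i,x_{i'})<\varepsilon<\delta$, and so $i=i'$. Now let $n\in I$. By \eqref{eq:determines}, the vector $\Xi(T^nx_i)$ determines $I-n$, and hence $n$. As $k-n\in I-n$, it then determines $\pi(T^kx_i)$, and hence $i$.

\emph{The set $P(Z)$ has at most $\#\Lambda$ points.}
For $(n,\gamma)\in\Lambda$ we have $(T^nx_i,\gamma)\in Y$. So \eqref{eq:g1} gives $P(\Xi(T^nx_i),\gamma)=g_1(x_i,n+\gamma)$, which does not depend on $i$.

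\emph{Few numbers generate the coordinates of $Z$.}
Each $\gamma$ is rational. For $n\in I$, the weight $w_k(T^nx_i)$ is zero if $n+k\notin I$, and otherwise it is a product of factors $1-h_j$ with $j\in I$. For $j\in I\setminus S$, both $h_j$ and $\pi(T^jx_i)$ vanish. Thus all coordinates of all points of $Z$ lie in the field generated by the numbers $h_j$ and the nonzero coordinates of the vectors $\pi(T^jx_i)$, where $j\in S$ and $0\le i\le K$. By Lemma~\ref{lem:pi}(1), there are at most $p+(K+1)\mu(\ell+2Np)$ of these generators.

Lemma~\ref{lem:poly}(2) now gives
\[
K\bigl(\rho\ell-(2\rho r+1)p\bigr)\le K\#\Lambda\le\#Z-\#P(Z)\le p+(K+1)\mu(\ell+2Np).
\]
Rearranging, we get
\[
\bigl(K\rho-(K+1)\mu\bigr)\ell\le\bigl(1+2(K+1)\mu N+K(2\rho r+1)\bigr)p,
\]
which contradicts \eqref{eq:L} and \eqref{eq:ell}. Hence $g$ is a $(\delta,K)$-signal.
\end{proof}

\end{document}
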